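\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\aydc}{\widehat{a\mathcal{YD}}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Hopf-cyclic coefficients for small quantum groups and $D$-modules on flag varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}
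\maketitle

\begin{abstract}
Mixed anti-Yetter-Drinfeld contramodules were introduced by Shapiro as a Hopf analogue of $D$-modules. We determine them, with the periodicity operator inverted, for the Borel part of the small quantum group of a simple Lie algebra $\g$ at a root of unity of order $\ell$. Each block is generated by a simple module $L(\mu)$ whose endomorphism ring is the simple quotient of the \emph{classical} enveloping algebra $U(\g)$ with central character $(\mu+\rho)/\ell$. If $\ell$ exceeds the Coxeter number, then the block is the category of $2$-periodic perfect complexes over this ring, and the regular blocks consist of twisted $D$-modules on the flag variety. It follows that $\g$ acts on the periodic Hopf-cyclic cohomology of every module algebra. For the trivial algebra one obtains a simple highest weight module.
\end{abstract}

\section{Introduction}

In \cite{chern} Shapiro enlarged the coefficients of Hopf-cyclic cohomology from the stable anti-Yetter-Drinfeld contramodules of \cite{contra} to \emph{mixed} ones. These are complexes equipped with a homotopy between the canonical automorphism $\varsigma$ and the identity. The cohomology of an algebra $A$ is then an $Ext$ out of its Chern character $ch(A)$. The model for this definition is the theorem of Ben-Zvi and Nadler \cite{bzn} that $S^1$-equivariant sheaves on the derived loop space of a smooth variety $X$ become $D_X$-modules once the periodicity operator $y$ is inverted. A quantum group comes with no space $X$, so in that setting the comparison with $D$-modules is an analogy. We show that for small quantum groups it is an equivalence of categories, and that the missing space is the flag variety.

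Let $H=u_q(\mathfrak b)$ be the Borel part of the small quantum group $u_q(\g)$, where $q$ has order $\ell$. The category of mixed coefficients for $H$ is a direct sum of pieces, each attached to a block of $u_q(\g)$. Let $\mu$ be a lowest dominant weight of such a block. Put $\chi=(\mu+\rho)/\ell$, and let $R_\chi$ be the simple quotient of $U(\g)$ with central character $\chi$. We prove the following.
\begin{itemize}
\item Once $y$ is inverted, the piece is generated by the simple module $L(\mu)$, whose graded endomorphism ring is $R_\chi[y^{\pm1}]$ (Proposition \ref{prop:gen} and Theorem \ref{thm:ring}).
\item If $\ell$ exceeds the Coxeter number, then the idempotent completion of this periodic piece is the category of perfect dg-modules over $R_\chi[y^{\pm1}]$. For a regular block these are the $2$-periodic perfect complexes of $\chi$-twisted $D$-modules on $G/B$ (Theorem \ref{thm:equiv}).
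\item The periodic Hopf-cyclic cohomology of any $H$-module algebra with trivial coefficients is an $R_{\rho/\ell}$-module. In particular it is either zero or infinite dimensional. For the algebra $k$ it is the simple $\g$-module of highest weight $\rho/\ell-\rho$ (Theorem \ref{thm:hopf}).
\end{itemize}
The first and third statements need no lower bound on $\ell$ in terms of $\g$. We do not prove the second one for small $\ell$.

The closest earlier results are of two kinds. On the Hopf side, \cite{mixed} identifies the anti-Yetter-Drinfeld contramodules of a Taft algebra with several copies of $u_q(\mathfrak{sl}_2)$-modules, and analyzes the $S^1$-action for Sweedler's algebra. On the geometric side, for $\ell$ above the Coxeter number, Ginzburg and Kumar \cite{gk} identified the cohomology of $u_q(\g)$ with the functions on the nilpotent cone, and \cite{abg, bl} describe the principal block by coherent sheaves on $T^*(G/B)$. These are statements at $y=0$, and we find that the $S^1$-action quantizes them. That a circle action should produce a quantization is a known principle. It appears for loop rotation on the affine Grassmannian in \cite{bf}, see also \cite{dodd}, and in field theory in \cite{secondary}. We are not aware of an earlier determination of the quantization produced by $\varsigma$.

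The method is to deform the quantum group to first order and to observe how $\varsigma$ moves. Deforming $q$ shows that Weyl modules become mutually orthogonal when $y$ is inverted. Deforming the weights produces the Cartan subalgebra of $\g$ inside the endomorphism ring, and the quantum Frobenius map then supplies the rest of $\g$.

\textbf{Conventions}: The ground field is $k=\mathbb C$. The Lie algebra $\g$ is simple, with simply connected group $G$, Cartan subalgebra $\hh$, roots $\Phi$, simple roots $\alpha_i$, Weyl group $W$ and Coxeter number $\cox$. The root and weight lattices are $Q\subset P$, and $(\alpha,\alpha)=2$ for short roots. The number $q$ is a primitive $\ell$-th root of unity, where $\ell>1$ is odd, prime to $|P/Q|$, and prime to $3$ in type $G_2$. The form then makes sense on $P/\ell P=Q/\ell Q$ and is nondegenerate there, which defines $q^{(\lambda,\mu)}$ for $\lambda,\mu\in P$. For $\chi\in\hh^*$ we write $\MM(\chi)$ and $\LL(\chi)$ for the Verma and the simple $\g$-module of highest weight $\chi-\rho$, and we say that they have central character $\chi$. The letter $V$ always denotes a finite dimensional $G$-module.

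\textbf{Outline}: Section \ref{sec:mixed} sets up the periodic category and attaches a degree $2$ class to a first order deformation. Section \ref{sec:case} identifies $\varsigma$ with the ribbon element and describes the two deformations. Section \ref{sec:gen} uses the first of them to find a generator, and Section \ref{sec:ring} uses the second to compute its endomorphisms. Section \ref{sec:dmod} upgrades this to an equivalence of categories, using a theorem of Andersen, Jantzen and Soergel. Section \ref{sec:hopf} returns to Hopf-cyclic cohomology. Section \ref{sec:app} contains a formality criterion.

\section{Mixed complexes and first order deformations}\label{sec:mixed}

Let $\Ac$ be a category of finite dimensional modules over some algebra, closed under finite sums and subquotients, and with enough projectives. Let $N$ be an endomorphism of the identity functor that is nilpotent on each object. As in \cite[Definition 6.1]{chern}, a \emph{mixed complex} is a triple $(C,d,h)$, where $d$ and $h$ have degrees $1$ and $-1$ and
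$$d^2=h^2=0,\qquad dh+hd=N.$$
An object of $\Ac$ is \emph{stable} if $N$ vanishes on it. It is then a mixed complex concentrated in degree $0$.

\begin{definition}
The objects of the dg-category $Mix(\Ac)$ are the bounded above mixed complexes of projectives with bounded $d$-cohomology. The morphism complexes are
$$Hom_\Ac(C,C')[[y]],\qquad deg(y)=2,$$
with differential $[\delta,-]$, where $\delta=d+yh$ and so $\delta^2=yN$. Inverting $y$ gives the dg-category $Per(\Ac)$. We write $Ext^\bullet_{S^1}$ and $Ext^\bullet_{per}=Ext^\bullet_{S^1}[y^{-1}]$ for the cohomology of the morphism complexes in the two categories.
\end{definition}

A bounded mixed complex has a resolution in $Mix(\Ac)$, built from the cones of $N$ on projective objects, and we do not distinguish it from its resolution. By \cite[Lemma 6.6, Proposition 6.8]{chern} the morphism complex above computes $RHom$ of mixed complexes, and $C'$ may be replaced in it by any quasi-isomorphic mixed complex. Thus $Mix(\Ac)$ is a dg-model for the bounded derived category of mixed complexes. The homotopy category of $Per(\Ac)$ is its triangulated localization at $y$.

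\begin{lemma}\label{lem:basic}
The simple objects of $\Ac$ generate $Mix(\Ac)$ as a triangulated category. If $M,M'$ are stable and $Ext^\bullet_\Ac(M,M')$ lives in degrees of a single parity, then $Ext^\bullet_{S^1}(M,M')$ is free over $k[y]$ and its reduction modulo $y$ is $Ext^\bullet_\Ac(M,M')$.
\end{lemma}

\begin{proof}
The truncations $\tau_{\leq n}$ are preserved by $h$, and the cohomology objects are stable. This gives the first claim. For the second we use the exact sequence
$$\cdots\to Ext^{n-2}_{S^1}\stackrel{y}{\to}Ext^n_{S^1}\to Ext^n_\Ac\to Ext^{n-1}_{S^1}\to\cdots.$$
Since $Ext^n_{S^1}=0$ for $n<0$, induction shows that $Ext^n_{S^1}$ vanishes for all $n$ of the other parity. The sequence therefore breaks into short exact ones.
\end{proof}

\subsection{The class of a deformation}

\begin{definition}
A \emph{first order deformation} of $(\Ac,N)$ is a pair $(\wt\Ac,\wt N)$ of the same kind, linear over $k[t]/(t^2)$, whose restriction to the modules killed by $t$ is $(\Ac,N)$. A \emph{lift} of $M\in\Ac$ is an object $\wt M\in\wt\Ac$, free over $k[t]/(t^2)$, with $\wt M/t\wt M=M$. We require that every object of $\Ac$ be a quotient of a projective that has a lift.
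\end{definition}

A lift $\wt C$ of a projective $C$ is projective. Indeed, an extension of $\wt C$ by some $M\in\Ac$ stays exact modulo $t$, where it splits, and this gives a retraction onto $M$. Moreover, every object of $\wt\Ac$ is an extension of two objects of $\Ac$. It follows that for lifts of projectives, $Hom(\wt C,\wt C')$ is free over $k[t]/(t^2)$ with reduction $Hom(C,C')$. By lifting idempotents we see that every projective has a lift.

Given $C\in Mix(\Ac)$, lift its terms and lift $\delta$ to any $\wt\delta$. Define $o_C$, of degree $2$, by
\begin{equation}\label{eq:o}\wt\delta^{\,2}=y\wt N+t\,o_C.\end{equation}
It is closed because $\wt\delta$ commutes with $\wt\delta^{\,2}$ and $\wt N$. At $y=0$ this is the construction of the operators of \cite{eisenbud}.

\begin{lemma}\label{lem:o}
The class $o_C\in Ext^2_{S^1}(C,C)$ is independent of the choices, and has the following properties.
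\begin{enumerate}
\item For $f\in Ext^\bullet_{S^1}(C,C')$ we have $o_{C'}f=fo_C$.
\item If a stable $M$ has a lift on which $\wt N=ct$, with $c\in k$, then $o_M=-cy$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a cocycle $f$ to $\wt f$ and write $[\wt\delta,\wt f]=tg$. Then
$$t[\delta,g]=\wt\delta^{\,2}\wt f-\wt f\,\wt\delta^{\,2}=t(o_{C'}f-fo_C).$$
This proves (1), and the case $f=Id$ gives the independence of choices. For (2), the lift $\wt M$ is stable with respect to $\wt N-ct$. Resolve it as such by lifts of projectives, so that $\wt\delta^{\,2}=y(\wt N-ct)$. As all the modules involved are free over $k[t]/(t^2)$, this resolution reduces to one of $M$. Now compare with \eqref{eq:o}.
\end{proof}

\section{The case of the small quantum group}\label{sec:case}

Let $U_q$ be Lusztig's quantum group with divided powers. Let $u=u_q(\g)$ be the small quantum group, with generators $E_i,F_i,K_i$, where $K_i^\ell=1$ and
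$$K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad q_i=q^{(\alpha_i,\alpha_i)/2}.$$
The subalgebra $u^+$ is generated by the $E_i$, and $H=u_q(\mathfrak b)$ by the $E_i$ and $K_i$. We use three categories of finite dimensional modules, related by forgetful functors
$$\Uc\to\Gc\to\Mc.$$
Here $\Uc$ consists of the $U_q$-modules of type $1$ and $\Mc$ of the $u$-modules. The category $\Gc$ consists of the $P$-graded $u$-modules on whose weight $\lambda$ part $K_i$ acts by $q^{(\alpha_i,\lambda)}$. For $M,M'\in\Gc$ the space $Hom_u(M,M')$ is $P$-graded, a map being of \emph{weight} $\nu$ if it raises weights by $\ell\nu$. Such a map is a morphism $M\langle\nu\rangle\to M'$ in $\Gc$, where $M\langle\nu\rangle$ is $M$ with its weights raised by $\ell\nu$.

For dominant $\lambda$ we have the Weyl module $\Delta(\lambda)\in\Uc$ and its simple quotient $L(\lambda)$. We need the following standard facts, see \cite{lusztig90, lusztigbook, apw1, apw2, andersen}.
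\begin{enumerate}
\item[(Q1)] The Steinberg module $St=\Delta((\ell-1)\rho)$ is projective in all three categories. Hence so are the modules $St\ot\Delta(\lambda)$, and every object of $\Uc$ is a quotient of a sum of these.
\item[(Q2)] The quantum Frobenius map turns $V$ into an object $V^{[1]}\in\Uc$ with trivial $u$-action, its weights being multiplied by $\ell$. For $M,M'\in\Uc$ it makes $Hom_u(M,M')$ a $G$-module, compatibly with composition. The weights of this module are those defined above, and its invariants are $Hom_\Uc(M,M')$. Also $Hom_u(M,V^{[1]}\ot M')=V\ot Hom_u(M,M')$.
\item[(Q3)] The character of $\Delta(\lambda)$ is given by Weyl's formula. We have $Ext^\bullet_\Uc(\Delta(\lambda),\Delta(\lambda))=k$, while $Ext^\bullet_\Uc(\Delta(\lambda),\Delta(\lambda'))=0$ unless $\lambda\leq\lambda'$.
\item[(Q4)] The simple $u$-modules are the $L(\lambda)$ with $\lambda$ restricted, i.e., $0\leq\langle\lambda,\alpha_i^\vee\rangle<\ell$ for all $i$. There are compatible decompositions $\Uc=\bigoplus\Uc_\beta$ and $\Mc=\bigoplus\Mc_\beta$. Here $\beta$ runs over the orbits of $W\ltimes\ell P$ on $P$, with $w\cdot\lambda=w(\lambda+\rho)-\rho$, and $\Uc_\beta$ contains $L(\lambda)$ and $\Delta(\lambda)$ for dominant $\lambda\in\beta$.
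\end{enumerate}
We call the $\Mc_\beta$ blocks. In each $\beta$ fix a dominant weight $\mu_\beta$ with $(\mu_\beta,\rho)$ minimal. It is restricted, and $\Delta(\mu_\beta)=L(\mu_\beta)$ is simple over $u$.

For $\lambda\in P$ let $Z(\lambda)=u\ot_Hk_\lambda\in\Gc$ be the baby Verma module of highest weight $\lambda$. By adjunction, for $M\in\Gc$,
\begin{equation}\label{eq:verma}Ext^\bullet_u(Z(\lambda),M)_\nu=H^\bullet(u^+,M)_{\lambda+\ell\nu}.\end{equation}

\subsection{The $S^1$-action}

Recall the quantum Casimir operator $\Omega$ of \cite[6.1]{lusztigbook}, obtained from the quasi-$R$-matrix. It preserves weights, fixes the vectors killed by the positive part of the quantum group, and satisfies
\begin{equation}\label{eq:omega}\Omega E_i=K_i^{-2}E_i\Omega,\qquad \Omega F_i=F_iK_i^2\Omega.\end{equation}
At our root of unity the quasi-$R$-matrix truncates and $\Omega$ lies in $u$. Let $\Xi$ act by $q^{(\lambda,\lambda+2\rho)}$ in weight $\lambda$. Then $\theta=\Omega\Xi$ is the ribbon twist, see \cite{lyub}. It is an automorphism of the identity functor of each of $\Uc$, $\Gc$ and $\Mc$, and it acts on $\Delta(\lambda)$ and $Z(\lambda)$ by the scalar $\theta_\lambda=q^{(\lambda,\lambda+2\rho)}$. This scalar depends only on the orbit $\beta$ of $\lambda$, and we also write $\theta_\beta$ for it.

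From now on $N$ is the logarithm of the unipotent part of $\theta$. Weyl modules and baby Verma modules are then stable. Let $\aydc$ denote the category of finite dimensional anti-Yetter-Drinfeld contramodules over $H$. As in \cite{chern}, $Tr$ is the left adjoint of the forgetful functor from $\aydc$ to $H$-modules.

\begin{proposition}\label{prop:ayd}
There is an equivalence $\aydc\simeq\bigoplus_{\nu\in P/\ell P}\Mc$ with the following properties. A module $M$ in the $\nu$-th summand has underlying $H$-module $M\ot k_{-\nu}$, and on it $\varsigma=(\theta/\theta_\nu)^{\pm1}$, the sign depending only on conventions. The $\nu$-th component of $Tr(k)$ is $Z(\nu)$.
\end{proposition}

\begin{proof}
By \cite[Proposition 5.11, Lemma 9.1]{chern} an object of $\aydc$ is an $H$-module $M$ with coherent isomorphisms $Hom_H(X\ot Y,M)\simeq Hom_H(Y\ot X,M)$. The Hopf algebra $H$ is pivotal, so this is the same as a half-braiding on $M$, i.e., a module over the Drinfeld double $D(H)$. The automorphism $\varsigma$ is the full rotation, and so is the twist of the center or its inverse. See \cite[Section 2]{ns}, and \cite[Appendix A]{mixed} for the isomorphism of algebras.

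The double is generated by $E_i,F_i,K_i,K_i'$, with $K_i'$ in place of $K_i^{-1}$ in the relation for $[E_i,F_i]$. The elements $K_iK_i'$ are central of order $\ell$, and setting them equal to $1$ gives the quasitriangular Hopf algebra $u$. Extend $k_{-\nu}$ to $D(H)$ by letting $K_i'$ act as $K_i$ does and $F_i$ by zero. Since $\ell$ is odd and the form is nondegenerate, every character of the group generated by the $K_iK_i'$ occurs for exactly one $\nu$. Hence the functors $M\mapsto M\ot k_{-\nu}$ give the decomposition.

The algebra $u$ has no central grouplike element other than $1$. So the pivotal structure of $\Mc$ is unique, and the double braiding of $k_{-\nu}$ with $\Mc$ is trivial. Thus on the $\nu$-th summand $\varsigma$ is a scalar multiple of $\theta^{\pm1}$. The $\nu$-th component of $Tr(k)$ represents
$$M\mapsto Hom_H(k,M\ot k_{-\nu})=Hom_u(Z(\nu),M),$$
and so is $Z(\nu)$. Since $\varsigma=1$ on $Tr(k)$, the scalar is as claimed.
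\end{proof}

Consider the block $\Mc_\beta$ in the $\nu$-th summand. If $\theta_\beta\neq\theta_\nu$, then $1-\varsigma$ is invertible and every mixed complex is acyclic. If $\theta_\beta=\theta_\nu$, then $1-\varsigma$ is $N$ times a central unit. Rescaling $h$ and $y$ by mutually inverse central units identifies the two versions of $Mix$, and also their localizations at $y$. Thus the mixed anti-Yetter-Drinfeld contramodules with finite dimensional cohomology form the category
\begin{equation}\label{eq:decomp}Mix(\aydc)\simeq\bigoplus_{(\nu,\beta):\ \theta_\nu=\theta_\beta}Mix(\Mc_\beta),\end{equation}
and similarly for $Per$. Every block $\beta$ occurs, for instance with $\nu=\mu_\beta$.

Unless another category is indicated, $Ext_{S^1}$ and $Ext_{per}$ are computed in $\Mc$. For stable $M,M'\in\Gc$ they are $P$-graded, the weight $\nu$ part being the corresponding group for $M\langle\nu\rangle$ and $M'$ in $\Gc$. In particular Lemma \ref{lem:basic} applies in each weight separately. For stable $M,M'\in\Uc$ we resolve in $\Uc$ and use (Q1) and (Q2). The groups are then rational $G$-modules, composition is equivariant, and the invariants are the corresponding groups in $\Uc$. To see the rationality and the last claim, leave $M'$ unresolved, which makes the complex finite dimensional in each degree.

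\subsection{Two deformations}\label{ss:two}

\emph{Deforming $q$.} Let $\wt\Uc$ consist of the weight modules over Lusztig's integral form with parameter $v=q(1+t)$. Put $v^{(\lambda,\mu)}=q^{(\lambda,\mu)}(1+t(\lambda,\mu))$. The quasi-$R$-matrix is integral \cite[24.1]{lusztigbook}, so $\theta$ and $N$ extend to $\wt\Uc$. Weyl modules are defined integrally, so they lift, and so do the projectives in (Q1). On the lift of $\Delta(\lambda)$ we have $\wt N=(\lambda,\lambda+2\rho)t$. Lemma \ref{lem:o} gives
\begin{equation}\label{eq:casimir}o_{\Delta(\lambda)}=-(\lambda,\lambda+2\rho)\,y\qquad\text{in }Mix(\Uc).\end{equation}

\emph{Deforming the weights.} Fix $x\in\hh$ and keep $q$. Drop the relations $K_i^\ell=1$ from $u$, leaving its positive and negative parts unchanged. Let $\wt\Gc$ consist of the $P$-graded modules over this algebra, linear over $k[t]/(t^2)$, such that
$$K_i=q^{(\alpha_i,\lambda)}(1+t\alpha_i(x))\qquad\text{in weight }\lambda.$$
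The projectives freely generated by a weight vector lift, and so do the $Z(\lambda)$. The relations \eqref{eq:omega} come from the pairing between the positive and negative parts, and they do not use $K_i^\ell=1$. They show that
\begin{equation}\label{eq:thetadef}\wt\theta=\Omega\,\wt\Xi,\qquad\text{where}\quad \wt\Xi=q^{(\lambda,\lambda+2\rho)}(1+2t\lambda(x))\quad\text{in weight }\lambda,\end{equation}
commutes with the $E_i$ and $F_i$. Let $\wt N$ be the logarithm of its unipotent part. For stable $M\in\Gc$ put
$$m_M(x)=-\frac{o_M}{2\ell y}\in Ext^0_{per}(M,M).$$
We do this for a basis of $\hh$ and extend linearly.

\begin{lemma}\label{lem:m}
If $f\in Ext^\bullet_{per}(M,M')$ has weight $\nu$, then
$$m_{M'}(x)f-fm_M(x)=\nu(x)f.$$
Furthermore, $m_{Z(\lambda)}(x)=\lambda(x)/\ell$.
\end{lemma}

\begin{proof}
The shift $\langle\nu\rangle$ acts on $\wt\Gc$, and by \eqref{eq:thetadef} it adds $2\ell\nu(x)t$ to $\wt N$. So \eqref{eq:o} gives $o_{M\langle\nu\rangle}=o_M-2\ell\nu(x)y$. Now apply Lemma \ref{lem:o}(1) to $f$, viewed as a morphism from $M\langle\nu\rangle$ to $M'$. On the lift of $Z(\lambda)$ we have $\wt N=2\lambda(x)t$, and Lemma \ref{lem:o}(2) gives the last claim.
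\end{proof}

\section{Weyl modules in the periodic category}\label{sec:gen}

Here we show that inverting $y$ makes the mixed category of $U_q$ semisimple. It follows that a single Weyl module generates the periodic category of its block of $u$.

\begin{proposition}\label{prop:ss}
In $Per(\Uc)$ the graded endomorphism ring of $\Delta(\lambda)$ is $k[y^{\pm1}]$, and there are no morphisms of any degree between distinct Weyl modules. Every object of $Per(\Uc)$ is a finite direct sum of objects $\Delta(\lambda)$ and $\Delta(\lambda)[1]$. For a stable $M\in\Uc$, the multiplicity of $\Delta(\lambda)$ minus that of $\Delta(\lambda)[1]$ is the coefficient of the character of $\Delta(\lambda)$ in the character of $M$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic} and (Q3) compute the endomorphisms, and show that there are no morphisms from $\Delta(\lambda)$ to $\Delta(\lambda')$ unless $\lambda\leq\lambda'$. If $\lambda<\lambda'$, then
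$$(\lambda',\lambda'+2\rho)-(\lambda,\lambda+2\rho)=(\lambda'-\lambda,\lambda'+\lambda+2\rho)>0.$$
By \eqref{eq:casimir} and Lemma \ref{lem:o}(1), $y$ annihilates all morphisms between the two objects in $Mix(\Uc)$. This proves the first claim.

It follows that the finite sums of shifted Weyl modules are closed under cones. By induction on $\lambda$ they include all the $L(\lambda)$, and so by Lemma \ref{lem:basic} they exhaust $Per(\Uc)$. The two numbers in the last claim are additive in exact sequences of stable modules and agree on Weyl modules.
\end{proof}

For dominant $\lambda$ put
$$\chi_\lambda=(\lambda+\rho)/\ell.$$
If $\chi=\chi_\lambda$, then $\langle\chi,\alpha^\vee\rangle>0$ for every positive root, so $\chi$ is regular and dominant. Let $\Phi_\chi=\{\alpha\in\Phi:\langle\chi,\alpha^\vee\rangle\in\mathbb Z\}$ and let $W_\chi$ be its Weyl group. It is standard that $W_\chi=\{w:w\chi-\chi\in Q\}$, see \cite[3.4]{hum}. Since $\ell(w\chi-\chi)\in Q$ and $\ell$ is prime to $|P/Q|$, we also have
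\begin{equation}\label{eq:wchi}W_\chi=\{w\in W:w\chi-\chi\in P\}.\end{equation}

\begin{proposition}\label{prop:gen}
Let $\lambda\in\beta$ be dominant. Every object of $Per(\Mc_\beta)$ is obtained from $\Delta(\lambda)$ by taking shifts, cones and direct summands. Moreover, $Ext^\bullet_{per}(\Delta(\lambda),\Delta(\lambda'))\neq0$ for every dominant $\lambda'\in\beta$.
\end{proposition}

\begin{proof}
Write $\chi=\chi_\lambda$ and $\chi'=\chi_{\lambda'}$. By Weyl's formula, the coefficient of the character of $\Delta(\lambda')$ in that of $V^{[1]}\ot\Delta(\lambda)$ is
\begin{equation}\label{eq:brauer}\sum_{w\in W}\det(w)\dim V_{w\chi'-\chi}.\end{equation}
Some of the points $w\chi'$ lie in $\chi+P$, because $\lambda'\in\beta$. By \eqref{eq:wchi} those that do form one $W_\chi$-orbit. Exactly one point of this orbit is nearest to $\chi$, namely the one that is dominant for $\Phi_\chi$, since any other is brought strictly closer by a reflection. Call it $\chi+\nu$. View \eqref{eq:brauer} as a linear function of the character of $V$. As $\chi'$ is regular, it takes the value $\pm1$ on the sum of the exponentials over the orbit $W\nu$. Hence it is nonzero for some $V$.

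By Proposition \ref{prop:ss}, a shift of $\Delta(\lambda')$ is a summand of $V^{[1]}\ot\Delta(\lambda)$ in $Per(\Uc)$. Over $u$ the latter is a sum of copies of $\Delta(\lambda)$. The object $\Delta(\lambda')$ is nonzero in $Per(\Mc)$, as its invariant endomorphisms are $k[y^{\pm1}]$. This gives the second claim. It also shows that $\Delta(\lambda)$ generates all the Weyl modules of the block, and therefore all of its simple modules. Lemma \ref{lem:basic} completes the proof.
\end{proof}

\section{The enveloping algebra}\label{sec:ring}

We now compute the endomorphisms of the generator. Abbreviate
$$E^\bullet(\lambda,\lambda')=Ext^\bullet_{per}(\Delta(\lambda),\Delta(\lambda')),$$
and write $a\cdot f$ for the action of $a\in\g$ on this $G$-module. By Proposition \ref{prop:ss},
\begin{equation}\label{eq:inv}E^0(\lambda,\lambda)^G=k,\qquad E^1(\lambda,\lambda)^G=0.\end{equation}

\subsection{The action of $\g$ is inner}

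\begin{lemma}\label{lem:iota}
For dominant $\lambda$ there are a $G$-equivariant algebra map $\iota_\lambda:U(\g)\to E^0(\lambda,\lambda)$ and an element $c_\lambda\in\hh^*$ such that $\iota_\lambda(x)=m_{\Delta(\lambda)}(x)-c_\lambda(x)$ for $x\in\hh$. If $\lambda$ and $\lambda'$ lie in the same $\beta$, then $c_\lambda=c_{\lambda'}$ and
\begin{equation}\label{eq:moment}a\cdot f=\iota_{\lambda'}(a)f-f\iota_\lambda(a)\qquad\text{for }a\in\g,\ f\in E^\bullet(\lambda,\lambda').\end{equation}
\end{lemma}

\begin{proof}
Let $E=E^0(\lambda,\lambda)$. Consider the $G$-module $\mathfrak a$ of pairs $(a,e)\in\g\oplus E$ such that $a\cdot f=[e,f]$ for all $f\in E$. By Lemma \ref{lem:m} it contains $(x,m_{\Delta(\lambda)}(x))$ for $x\in\hh$. So its image in $\g$ is a nonzero submodule, and is all of $\g$.

The kernel of $\mathfrak a\to\g$ is the center of $E$. The center commutes with the $m_{\Delta(\lambda)}(x)$, so it is a $G$-module whose only weight is zero. By \eqref{eq:inv} it is $k$. Choose an equivariant splitting $a\mapsto(a,\iota_\lambda(a))$. Then
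$$[\iota_\lambda(a),\iota_\lambda(b)]=a\cdot\iota_\lambda(b)=\iota_\lambda([a,b]),$$
and $\iota_\lambda(x)$ differs from $m_{\Delta(\lambda)}(x)$ by a scalar.

The space $E^\bullet(\lambda,\lambda')$ is nonzero by Proposition \ref{prop:gen}. Consider on it the operator
$$T(a)f=a\cdot f-\iota_{\lambda'}(a)f+f\iota_\lambda(a).$$
The map $T$ is linear and $G$-equivariant, and for $x\in\hh$ the operator $T(x)$ is the scalar $c_{\lambda'}(x)-c_\lambda(x)$. The conjugates of $\hh$ span $\g$, so every $T(a)$ is a scalar. An invariant functional on $\g$ is zero, and so $T=0$.
\end{proof}

By \eqref{eq:inv} the center of $U(\g)$ is mapped to $k$, so that $\iota_\lambda$ has a central character. To find it we let $\g$ act through $\iota_\lambda$ on $Ext^\bullet_{per}(Z(\eta),\Delta(\lambda))$, for $\eta\in P$. By Lemma \ref{lem:m},
\begin{equation}\label{eq:weight}\hh\text{ acts on the part of weight }\nu\text{ by the character }\ \eta/\ell+\nu-c_\lambda.\end{equation}

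\begin{lemma}\label{lem:char}
We have $c_\lambda=\rho-\rho/\ell$, and the central character of $\iota_\lambda$ is $\chi_\lambda$.
\end{lemma}

\begin{proof}
We use \eqref{eq:verma} and Lemma \ref{lem:basic} throughout. The reduced bar complex shows that all weights of $H^\bullet(u^+,\Delta(\lambda))$ are $\leq\lambda$, and that $\lambda$ occurs once, in degree $0$. So the part of $Ext^\bullet_{per}(Z(\lambda),\Delta(\lambda))$ of weight $0$ is free over $k[y^{\pm1}]$ on one even generator $f$, and the parts of weight $\alpha_j$ vanish. By \eqref{eq:weight}, $f$ is a highest weight vector for $\g$ of weight $\lambda/\ell-c_\lambda$. The central character is therefore $\chi_\lambda+b$, where $b=\rho-\rho/\ell-c_\lambda$. It remains to prove that $b=0$.

By Lemma \ref{lem:iota} we may assume that $\lambda=\mu_\beta$ is restricted. Fix $i$ and put $n=\langle\lambda,\alpha_i^\vee\rangle+1$, so that $1\leq n\leq\ell$. In the weights $\lambda-j\alpha_i$ the bar complex involves only $k[E_i]/(E_i^\ell)$ and the $\alpha_i$-string through the highest weight of $\Delta(\lambda)$. This string is a single Jordan block of size $n$.

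Suppose that $n=\ell$. The block is then a free module, and there is no cohomology of weight $\lambda-\ell\alpha_i$. So $f$ is also killed by the root vector of $-\alpha_i$. This forces $\langle\lambda/\ell-c_\lambda,\alpha_i^\vee\rangle=0$, which says that $\langle b,\alpha_i^\vee\rangle=0$.

Suppose that $n<\ell$. The cohomology of the block is one dimensional in each degree. It has weight $\lambda-j\ell\alpha_i$ in degree $2j$ and weight $\lambda-(n+j\ell)\alpha_i$ in degree $2j+1$. Put $\eta=\lambda-n\alpha_i=s_i\cdot\lambda$. The weight $\eta$ occurs exactly once, and no $\eta+\ell\alpha_j$ is $\leq\lambda$. Hence $Ext^\bullet_{per}(Z(\eta),\Delta(\lambda))$ contains a highest weight vector of weight $\eta/\ell-c_\lambda$. The Casimir element of $U(\g)$ acts on it and on $f$ by the same scalar, so
$$(\chi_\lambda+b,\chi_\lambda+b)=(s_i\chi_\lambda+b,s_i\chi_\lambda+b).$$
As $\chi_\lambda-s_i\chi_\lambda=(n/\ell)\alpha_i$, we again get $\langle b,\alpha_i^\vee\rangle=0$.
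\end{proof}

\subsection{The endomorphism ring}

Fix $\chi=\chi_\lambda$ and put $R_\chi=U(\g)/Ann\,\LL(\chi)$. We use two classical theorems, both valid because $\chi$ is regular and dominant.
\begin{enumerate}
\item[(BG)] Consider the finitely generated $U(\g)$-bimodules with locally finite adjoint action and right central character $\chi$. The functor $B\mapsto B\ot_{U(\g)}\MM(\chi)$ is an equivalence from their category to that of the modules in $\Oc$ with weights in $\chi+P$ \cite[Theorem 5.9]{bg}. It takes $R_\chi$ to $\LL(\chi)$, and $R_\chi$ is the unique simple quotient of $U(\g)$ with central character $\chi$.
\item[(J)] Let $\alpha$ be a simple root of $\Phi_\chi$. Let $\eta\in\chi+P$ vanish on $\alpha^\vee$ and be positive on the other simple coroots of $\Phi_\chi$. If $w\in W_\chi$ and $ws_\alpha<w$ in $W_\chi$, then the translation functor from $\chi$ to $\eta$ takes $\LL(w\chi)$ to $\LL(w\eta)$. This is due to Jantzen, see \cite[7.9]{hum}.
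\end{enumerate}
A weight $\eta$ as in (J) always exists. Indeed, $\alpha^\vee$ takes every integer value on $P$, so we can make $\eta$ vanish on it. We then add a large element of $P$ that vanishes on $\alpha^\vee$ and is positive on the other simple coroots of $\Phi_\chi$.

Say that a $\g$-module $Y$ with a central character \emph{avoids the walls} if, for every $V$, all the generalized central characters of $V\ot Y$ are regular. This property passes to subquotients.

\begin{lemma}\label{lem:walls}
Let $Y\in\Oc$ have central character $\chi$ and weights in $\chi+P$. If $Y$ avoids the walls, then it is a direct sum of copies of $\LL(\chi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:wchi} the composition factors are of the form $\LL(w\chi)$ with $w\in W_\chi$. If $w\neq1$, then by (J) some $V\ot\LL(w\chi)$ has a summand with a singular central character. So all the factors are $\LL(\chi)$, and this module has no self-extensions in $\Oc$.
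\end{proof}

\begin{theorem}\label{thm:ring}
For every dominant $\lambda$ the map $\iota_\lambda$ induces an isomorphism of graded $G$-algebras
$$R_\chi[y^{\pm1}]\simeq Ext^\bullet_{per}(\Delta(\lambda),\Delta(\lambda)),\qquad \chi=(\lambda+\rho)/\ell.$$
Furthermore, every $R_\chi$-module avoids the walls.
\end{theorem}

\begin{proof}
For a stable $M\in\Uc$ define a left action of $\g$ on $F^\bullet(M)=Ext^\bullet_{per}(\Delta(\lambda),M)$ by
$$a*f=a\cdot f+f\iota_\lambda(a).$$
Morphisms in $Per(\Uc)$ are $G$-invariant, so composition with them commutes with this action. By (Q2) we have $F^j(V^{[1]}\ot M)=V\ot F^j(M)$ as $\g$-modules. By \eqref{eq:moment} the action on $F^\bullet(\Delta(\lambda'))$ is left multiplication through $\iota_{\lambda'}$. By Lemma \ref{lem:char} it has the regular central character $\chi_{\lambda'}$. Proposition \ref{prop:ss} decomposes $V^{[1]}\ot\Delta(\lambda)$ into shifted Weyl modules. We conclude that the left $\g$-modules $E^j=E^j(\lambda,\lambda)$ avoid the walls.

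Let $B\subset E^j$ be a finitely generated $U(\g)$-subbimodule. By \eqref{eq:moment} its adjoint action is the given rational one, and it has central character $\chi$ on both sides. The module $Y=B\ot_{U(\g)}\MM(\chi)$ avoids the walls, because $V\ot Y=(V\ot B)\ot_{U(\g)}\MM(\chi)$. By Lemma \ref{lem:walls} and (BG), $B$ is a direct sum of copies of the simple bimodule $R_\chi$. Each copy contains a nonzero invariant.

Now use \eqref{eq:inv}. For $j=1$ it gives $B=0$, so $E^1=0$. For $j=0$ it shows that every nonzero $B$ is simple. Thus any $B$ containing $1$ equals $\iota_\lambda(U(\g))$, and so $E^0=\iota_\lambda(U(\g))\simeq R_\chi$. Finally, $R_\chi=E^0$ avoids the walls, and every $R_\chi$-module is a quotient of a free one.
\end{proof}

\section{$D$-modules}\label{sec:dmod}

In this section $\ell>\cox$. We show that the endomorphism dg-algebra of the generator is formal, so that Theorem \ref{thm:ring} determines the whole category. The reason is that $N$ is homogeneous for a grading of the block.

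Let $S_0$ be the algebra of polynomial functions on $\hh$, and let $S$ be its completion at $0$. Define $\Gc_S$ in the same way as $\wt\Gc$, with modules finite over $S$ and with $K_i=q^{(\alpha_i,\lambda)}e^{\alpha_i}$ in weight $\lambda$. We use the following theorem of Andersen, Jantzen and Soergel \cite[Sections 4, 6 and 14--18]{ajs}.
\begin{enumerate}
\item[(AJS)] For each $\beta$ there is a projective $C_S\in\Gc_S$, free over $S$, whose reduction $C$ is a projective generator of $\Mc_\beta$. The algebra $A_S=\bigoplus_\nu Hom_{\Gc_S}(C_S\langle\nu\rangle,C_S)$ is free over $S$ and reduces to $End_u(C)$. It is obtained by base change from a $\mathbb Z$-graded $S_0$-algebra, with $\hh^*$ in degree $2$, compatibly with the grading by $\nu$. Over the fraction field of $S$, the module $C_S$ is a direct sum of baby Verma modules, and these are absolutely simple.
\end{enumerate}

\begin{lemma}\label{lem:der}
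There is a finite dimensional algebra $A$ whose module category is $\Mc_\beta$, together with a derivation $D$ of $A$ such that $D(N)=N$.
\end{lemma}

\begin{proof}
Let $D$ be the derivation of $A_S$ given by half of the $\mathbb Z$-degree. It acts on $S$ as the Euler vector field, and it preserves the part $End_{\Gc_S}(C_S)$ of weight $\nu=0$.

As in \eqref{eq:thetadef}, the twist extends to $\Gc_S$, with $\Xi=q^{(\lambda,\lambda+2\rho)}e^{2\lambda}$ in weight $\lambda$. The series $N_S=\log(\theta/\theta_\beta)$ converges in $End_{\Gc_S}(C_S)$ and reduces to $N$. Over the fraction field this endomorphism algebra is a product of matrix algebras, one for each baby Verma module that occurs. Let $e_\lambda$ be the corresponding central idempotents. Evaluating on highest weight vectors gives
$$N_S=\sum_\lambda2\lambda\,e_\lambda,\qquad\text{with }\lambda\in\hh^*\subset S.$$
A derivation kills central idempotents, and $D(\lambda)=\lambda$. Hence $D(N_S)=N_S$. As $D$ preserves the maximal ideal of $S$, it descends to $A=End_u(C)^{op}$.
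\end{proof}

We call $\beta$ \emph{regular} if $\Phi_\chi$ is empty for $\chi=\chi_{\mu_\beta}$. The block of the trivial module is regular, since $0<\langle\rho,\alpha^\vee\rangle<\cox<\ell$ for positive $\alpha$.

\begin{theorem}\label{thm:equiv}
Let $\ell>\cox$ and $\chi=(\mu_\beta+\rho)/\ell$. The idempotent completion of $Per(\Mc_\beta)$ is equivalent, as a dg-category over $k$, to the category of perfect dg-modules over $R_\chi[y^{\pm1}]$ with zero differential. The equivalence takes $L(\mu_\beta)$ to the free module of rank one. If $\beta$ is regular, then this is the category of $2$-periodic perfect complexes of modules over the sheaf $\mathcal D_\chi$ of twisted differential operators on the flag variety $G/B$.
\end{theorem}

\begin{proof}
Let $L=L(\mu_\beta)$, and let $\mathcal B$ be its endomorphism dg-algebra in $Per(\Mc_\beta)$. By Proposition \ref{prop:gen} and Morita theory \cite{keller}, the idempotent completion is the category of perfect $\mathcal B$-modules. By Theorem \ref{thm:ring} we have $H^\bullet(\mathcal B)=R_\chi[y^{\pm1}]$. So we must show that $\mathcal B$ is formal.

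Take $A$ and $D$ from Lemma \ref{lem:der}. Mixed complexes are dg-modules over $A[\epsilon]$, where $deg(\epsilon)=-1$, $\epsilon^2=0$, $d\epsilon=N$, and $\epsilon$ acts by $h$. Extend $D$ by $D(\epsilon)=\epsilon$, so that it commutes with $d$. In characteristic zero $D$ preserves the radical of $A$, and it is inner on the semisimple quotient. Hence the simple module $L$ carries an operator $\nabla$ with $\nabla(av)=D(a)v+a\nabla v$.

This operator extends to the bar resolution of $L$ over $A[\epsilon]$, where $[\nabla,d]=0$ and $[\nabla,h]=h$. Compute $\mathcal B$ with this resolution. Then
$$\mathfrak D=[\nabla,-]-y\,\partial/\partial y$$
is a derivation of $\mathcal B$ of degree $0$. It kills $\delta=d+yh$, and so it commutes with the differential.

On cohomology we have $\mathfrak D(y)=-y$. Its restriction to $R_\chi$ is inner. Indeed, $a\mapsto\mathfrak D(\iota(a))$ is a $1$-cocycle on $\g$ with values in a finite dimensional $\g$-module. It is a coboundary by Whitehead's lemma, and $\g$ generates $R_\chi$. So there is a cocycle $z\in\mathcal B^0$ with $\mathfrak D=[z,-]$ on $H^0(\mathcal B)$. The derivation $-2(\mathfrak D-[z,-])$ then acts on $H^n(\mathcal B)$ as multiplication by $n$. By Lemma \ref{lem:formal}, $\mathcal B$ is formal.

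If $\Phi_\chi$ is empty, then $\MM(\chi)$ is simple. By Duflo's theorem \cite[10.6]{hum}, $R_\chi$ is then the quotient of $U(\g)$ by the ideal generated by the kernel of the central character. Since $\chi$ is regular and dominant, the Beilinson-Bernstein theorem \cite{bb} identifies $R_\chi$-modules with quasi-coherent $\mathcal D_\chi$-modules.
\end{proof}

For the trivial module we can also describe the situation before $y$ is inverted. Let $F_n$ denote the filtration of $R_{\rho/\ell}$ induced by the standard filtration of $U(\g)$.

\begin{corollary}\label{cor:rees}
If $\ell>\cox$, then $Ext^\bullet_{S^1}(k,k)$ is the Rees algebra $\bigoplus_{n\geq0}y^nF_nR_{\rho/\ell}$.
\end{corollary}

\begin{proof}
By \cite{gk}, $Ext^\bullet_u(k,k)$ is the ring of functions on the nilpotent cone, generated by $\g^*$ in degree $2$. By Lemma \ref{lem:basic}, $Ext^\bullet_{S^1}(k,k)$ therefore embeds in $R_{\rho/\ell}[y^{\pm1}]$ and is generated by its part of degree $2$, which has dimension $1+\dim\g$. That part is a $G$-module. It contains $y$, and it contains $y\iota_0(\hh)$ by the definition of $m$. So it is $y(k+\iota_0(\g))$.
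\end{proof}

\section{Hopf-cyclic cohomology}\label{sec:hopf}

We return to $H=u_q(\mathfrak b)$, with no lower bound on $\ell$. For an $H$-module algebra $A$ and a mixed coefficient $M$, recall from \cite[Definition 6.10]{chern} that
$$HC^\bullet(A,M)=Ext^\bullet_{S^1}(ch(A),M),$$
computed among all mixed anti-Yetter-Drinfeld contramodules. For $A$ projective over $H$ and $M$ stable this is the classical Hopf-cyclic cohomology \cite[Theorem 6.9]{chern}. Put $HP^\bullet=HC^\bullet[y^{-1}]$.

Let $M_\beta\in\aydc$ be the module $L(\mu_\beta)$, placed in the summand $\nu=\mu_\beta$ of Proposition \ref{prop:ayd}. It is stable. For $\mu_\beta=0$ it is the one dimensional coefficient defined by the pivot of $H$, which we called trivial in the Introduction.

\begin{theorem}\label{thm:hopf}
Write $\chi_\beta=(\mu_\beta+\rho)/\ell$.
\begin{enumerate}
\item For every $H$-module algebra $A$, the spaces $HP^j(A,M_\beta)$ are $R_{\chi_\beta}$-modules, naturally in $A$. Unless $\beta$ is the block of the Steinberg module, each of them is zero or infinite dimensional.
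\item As $\g$-modules, $HP^{even}(k,M_\beta)\simeq\LL(\chi_\beta)$, while $HP^{odd}(k,M_\beta)=0$.
\item If $\ell>\cox$, then the idempotent completion of $Per(\aydc)$ is the direct sum, over the pairs $(\nu,\beta)$ with $\theta_\nu=\theta_\beta$, of the categories of perfect dg-modules over $R_{\chi_\beta}[y^{\pm1}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu=\mu_\beta$ and $\chi=\chi_\beta$. The ring $Ext^0_{per}(M_\beta,M_\beta)=R_\chi$ acts by composition. It is simple, so it has a nonzero finite dimensional module only if it is itself finite dimensional. In that case $\LL(\chi)$ is finite dimensional, so $\chi\in P$ and $\mu=(\ell-1)\rho$. This proves (1).

We have $ch(k)\simeq Tr(k)$ by \cite[Remark 6.11]{chern}. So by Proposition \ref{prop:ayd},
$$HP^j(k,M_\beta)=Ext^j_{per}(Z(\mu),\Delta(\mu)).$$
By \eqref{eq:weight} and Lemma \ref{lem:char}, $\hh$ acts on the part of weight $\nu$ by $\chi-\rho+\nu$. By \eqref{eq:verma} these parts are finite dimensional and vanish unless $\nu\leq0$. Having a central character, the module is of finite length and lies in $\Oc$. It avoids the walls by Theorem \ref{thm:ring}, so it is a sum of copies of $\LL(\chi)$ by Lemma \ref{lem:walls}. Their number is the dimension of the part with $\nu=0$. In the proof of Lemma \ref{lem:char} we found this to be $1$ for even $j$ and $0$ for odd $j$. This proves (2).

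Claim (3) follows from \eqref{eq:decomp} and Theorem \ref{thm:equiv}.
\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}_2$ the Hopf algebra $H$ is a Taft algebra of dimension $\ell^2$, and $\ell>\cox$ always holds. There is one regular block for each $s=1,\dots,(\ell-1)/2$. It gives the twisted $D$-modules on $\mathbb P^1$ with $\langle\chi,\alpha^\vee\rangle=s/\ell$. The Steinberg block gives $2$-periodic complexes of vector spaces. This describes the periodic coefficients for the odd Taft algebras, whose $S^1$-action was not analyzed in \cite{mixed}.
\end{remark}

\section{Appendix}\label{sec:app}

The following criterion was used in Theorem \ref{thm:equiv}. It is the infinitesimal form of a criterion of Sullivan \cite{sullivan}, compare \cite{kaledin}. We include a proof because our cohomology is not of finite type.

\begin{lemma}\label{lem:formal}
Let $\mathcal B$ be a dg-algebra over $k$. Suppose that it has a derivation of degree $0$ that commutes with the differential and acts on each $H^n(\mathcal B)$ as multiplication by $n$. Then $\mathcal B$ is formal.
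\end{lemma}

\begin{proof}
Give $H^\bullet(\mathcal B)$ a minimal $A_\infty$-structure $m=m_2+m_3+\cdots$. Choose $A_\infty$-quasi-isomorphisms $i:H^\bullet(\mathcal B)\to\mathcal B$ and $p:\mathcal B\to H^\bullet(\mathcal B)$ with $pi=Id$, see \cite{lefevre}. We regard $i$ and $p$ as maps of bar coalgebras, and the given derivation as a coderivation $X$. Then $X'=pXi$ is a coderivation that commutes with $m$. Its linear term is the operator $e$ that multiplies by the degree, and its term $X'_n$ of arity $n$ has degree $1-n$.

For a multilinear map $\varphi$ on $H^\bullet(\mathcal B)$ we have $[e,\varphi]=deg(\varphi)\varphi$. So for $n\geq2$, conjugating by the exponential of a suitable multiple of $X'_n$ removes the term of arity $n$ and leaves the lower terms unchanged. Doing this for $n=2,3,\dots$ in turn gives an automorphism of the bar coalgebra, with linear term $Id$, that conjugates $X'$ to $e$. It conjugates $m$ to a structure $m'$ with $[e,m']=0$. Since $m'_n$ has degree $2-n$, we get $m'_n=0$ for $n\neq2$.
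\end{proof}

\end{document}
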